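# The empirical copula process without smoothness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher, Segers and Volgushev proved weak hypi-convergence of the empirical copula process for copulas whose partial derivatives are continuous almost everywhere. We remove this hypothesis. The process converges, jointly in the hypi-topology and in $L^q$, for every copula. Its checkerboard version converges for every distribution on $\mathbb R^d$. We also characterize convergence in the supremum norm. Finally, we show that the bootstrap estimates the law of the Kolmogorov–Smirnov statistic at rate $n^{-1/4}(\log n)^{3/4}$ uniformly over all copulas, and that no method achieves a better uniform rate than $n^{-1/4}$.

## 1. Previous results and what is new

Let $C$ be a copula on $I=[0,1]^d$, $d\ge2$, let $C_n$ be the empirical copula, and put $\mathbb C_n=\sqrt n(C_n-C)$. Two smoothness conditions appear in the literature.

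- **(S)** Each $\partial_jC$ exists and is continuous on $V_j=\{u\in I:0<u_j<1\}$.
- **(AE)** The partial derivatives of $C$ exist and are continuous on a set of full Lebesgue measure.

The best results known to me are the following.

*Supremum norm.* Segers [13] proved weak convergence under (S); see [5] for time series. Non-convergence results for nonsmooth bivariate copulas appear in [10, Theorem 4] and [4, Example 4.2].

*Hypi-topology and $L^q$.* Bücher, Segers and Volgushev [4, Theorem 4.5 and Proposition 4.6] proved weak convergence and bootstrap consistency under (AE). They noted that (AE) can fail. In their Appendix C.1 they left open whether a copula violating (AE) can be hypi-differentiable. Beare and Kaji [2] recently obtained an $L^1$ theorem under minimal assumptions for the related one-dimensional P–P process.

*Arbitrary margins.* Genest, Nešlehová and Rémillard [11] treated the checkerboard process on open sets where the partial derivatives are continuous.

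*Arbitrary copulas.* Convergence is known when the process is indexed by smooth functions [12, 17]. This does not cover the process indexed by points.

*Rates.* Stute's linear representation [14] holds under second-derivative bounds [13]. Under such bounds, Bücher and Pakzad [3] obtained the remainder $n^{-1/4}\log^{3/4}(nd)$ simultaneously for all margins of a fixed dimension.

This paper proves the following.

1. Theorem 4.5 of [4] holds without (AE), and a version of it holds without continuity of the margins (Theorem 1 and Corollary 2). Every copula is hypi-differentiable, which settles the open problem (Proposition 7).
2. There is an explicit necessary and sufficient condition for uniform weak convergence (Theorem 3).
3. The bootstrap is valid uniformly over all copulas. For the supremum statistic, its rate is minimax optimal up to a logarithmic factor (Theorems 4 and 5).

## 2. Statements

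### Notation

We write $\|\cdot\|$ for the supremum norm of a function, and $|\cdot|$ and $|\cdot|_1$ for the maximum and sum norms of a vector. Extended to $\mathbb R^d$ as a distribution function (d.f.), $C$ satisfies $|C(u)-C(v)|\le|u-v|_1$. For $h:I\to\mathbb R$, put
$$h_j(s)=h(1,\dots,1,s,1,\dots,1),\qquad \vec h(u)=(h_1(u_1),\dots,h_d(u_d)).$$

Let $\mathcal H$ be the set of d.f.s of probability measures on $(0,1]^d$. For $H\in\mathcal H$, let $H_j^-(s)=\inf\{x\in[0,1]:H_j(x)\ge s\}$ for $s<1$, and let $H_j^-(1)=1$. Put $H^-(u)=(H_j^-(u_j))_j$ and $\Phi(H)=H\circ H^-$. Let $J(H)$ be the largest jump of a margin of $H$. Since $H_j(H_j^-(s)-)\le s\le H_j(H_j^-(s))$,
$$0\le H_j(H_j^-(s))-s\le J(H),\qquad |H_j^-(s)-s|\le\|H_j-\mathrm{id}\|.\tag{1}$$

For observations with continuous margins, let $U_i\sim C$ be their probability integral transforms and $G_n$ the empirical d.f. of $U_1,\dots,U_n$. Put $\alpha_n=\sqrt n(G_n-C)$. The empirical copula is $C_n=\Phi(G_n)$, which depends only on the ranks. It differs from the version in [4] only on the faces $u_j=0$, by the asymptotically negligible amount $J(G_n)$ at most. Probability spaces are taken to be complete.

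### Hypi-convergence

Let $f_\wedge$ and $f_\vee$ be the lower and upper semicontinuous hulls of a bounded function $f$. By [4, Proposition 2.1], $f_n$ *hypi-converges* to $f$ if and only if the following hold at each $u\in I$:

- for every $u_n\to u$, we have $f_\wedge(u)\le\liminf f_n(u_n)\le\limsup f_n(u_n)\le f_\vee(u)$;
- each of $f_\wedge(u)$ and $f_\vee(u)$ equals $\lim f_n(u_n)$ for some sequence $u_n\to u$.

This convergence is induced by a semimetric $d_{\rm hypi}$, which compares closed epigraphs and hypographs in a metric for the Fell topology. It implies $\|f_n\|\to\|f\|$, and it implies uniform convergence if $f$ is continuous [4, Propositions 2.2 and 2.3].

For $1\le q<\infty$, let $\mathbb B_q$ be the space of bounded Lebesgue measurable functions on $I$ with distance
$$\rho_q(f,g)=d_{\rm hypi}(f,g)+\|f-g\|_{L^q}.$$
Functions at distance zero are identified.

Let $d_{\rm gr}(f,g)\le\|f-g\|$ be the Hausdorff distance between the graphs of $f$ and $g$. Then
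$$d_{\rm gr}(f_n,g_n)\to0\quad\Longrightarrow\quad d_{\rm hypi}(f_n,g_n)\to0.\tag{2}$$
Indeed, the Fell topology is compact, and two sequences of sets at vanishing Hausdorff distance have the same limit along any convergent subsequence. In particular, uniformly negligible errors do not affect limits in $\mathbb B_q$.

### The limit theorem

Let $D\subset(0,1)^d$ be the set where $C$ is differentiable. It has full measure by Rademacher's theorem. Define the compact set
$$\Gamma=\operatorname{cl}\{(u,\nabla C(u)):u\in D\}\subset I\times[0,1]^d .$$
Its fibres $\Gamma(u)=\{p:(u,p)\in\Gamma\}$ are nonempty. At interior points, their convex hulls are Clarke's generalized gradients [8].

Put $\dot C=\nabla C$ on $D$, and choose $\dot C(u)\in\Gamma(u)$ arbitrarily elsewhere. Define the linear operator
$$Lh=h-\dot C\cdot\vec h.$$

**Theorem 1.** *Let $C$ be any copula. Let $H_n$ be random elements of $\mathcal H$ and let $a_n\to\infty$. Suppose that $a_n(H_n-C)\rightsquigarrow\alpha$ in $\ell^\infty(I)$, where $\alpha$ has continuous paths. Then*
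$$Y_n:=a_n(\Phi(H_n)-C)\rightsquigarrow L\alpha\quad\text{in }\mathbb B_q,\qquad1\le q<\infty .$$
*The hulls of the limit are*
$$(L\alpha)_\wedge(u)=\min_{p\in\Gamma(u)}\{\alpha(u)-p\cdot\vec\alpha(u)\},\qquad (L\alpha)_\vee(u)=\max_{p\in\Gamma(u)}\{\alpha(u)-p\cdot\vec\alpha(u)\}.$$
*In particular,*
$$\|Y_n\|\rightsquigarrow T_\infty:=\max_{(u,p)\in\Gamma}|\alpha(u)-p\cdot\vec\alpha(u)|,\qquad \int_I Y_n^2\rightsquigarrow\int_I(L\alpha)^2 .$$

Taking $H_n=G_n$ and $a_n=\sqrt n$ gives Theorem 4.5 of [4], including serial dependence, with (AE) deleted.

**Example.** Let $B\subset[0,1]$ have measure $1/2$, with both $B$ and its complement of positive measure in every interval. Put $\phi(s)=\int_0^s(2\cdot1_B-1)$. Then $C(u)=u_1u_2+\phi(u_1)\phi(u_2)$ is a copula.

The derivative $\phi'$ takes each of the values $\pm1$ on a dense set. So the convex hull of $\Gamma(u)$ is the rectangle with corners $(u_2\pm\phi(u_2),\,u_1\pm\phi(u_1))$. Since $\phi\ne0$ almost everywhere, the gradient is *discontinuous* almost everywhere. The hulls of the limit are
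$$\alpha(u)-u_2\alpha_1(u_1)-u_1\alpha_2(u_2)\ \pm\ \bigl(|\phi(u_2)\alpha_1(u_1)|+|\phi(u_1)\alpha_2(u_2)|\bigr).$$
For i.i.d. data, these are two continuous functions that differ almost everywhere. Thus the limit cannot be represented by its lower hull, as it is in [4]. The route in [4] from hypi-convergence to $L^q$-convergence is also unavailable.

### Arbitrary margins

For a d.f. $F$ on $\mathbb R^d$ with margins $F_j$, and $V$ uniform on $(0,1)$, put
$$\kappa_{F_j}(x,s)=P\{(1-V)F_j(x-)+VF_j(x)\le s\},\qquad C^F(u)=\int\prod_j\kappa_{F_j}(x_j,u_j)\,dF(x).$$
This is the checkerboard copula of $F$ [11].

**Corollary 2.** *Let $X_1,X_2,\dots$ be i.i.d. with any d.f. $F$ on $\mathbb R^d$, and let $F_n$ be their empirical d.f. Then $\sqrt n(C^{F_n}-C^F)\rightsquigarrow L\alpha$ in every $\mathbb B_q$. Here $L$ is formed from $C^F$, and $\alpha$ is the continuous centred Gaussian process with the covariance of $u\mapsto\prod_j\kappa_{F_j}(X_{1j},u_j)$.*

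### When uniform convergence holds

**Theorem 3.** *In the setting of Theorem 1, the following are equivalent.*

1. *$Y_n$ converges weakly in $\ell^\infty(I)$.*
2. *Some subsequence of $Y_n$ converges weakly in $\ell^\infty(I)$.*
3. *For all $u\in I$ and $p,p'\in\Gamma(u)$, we have $(p-p')\cdot\vec\alpha(u)=0$ almost surely.*

*For the i.i.d. empirical copula process, condition 3 reads $\Gamma(u)-\Gamma(u)\subset\ker\Sigma(u)$, where $\Sigma(u)$ is the covariance matrix of $(1\{U_{1j}\le u_j\})_j$. If $\Sigma(u)$ is invertible for all $u\in(0,1)^d$, for instance if $C$ has full support, the conditions are equivalent to (S).*

In general, (S) is not necessary. It fails for $C(u)=\min(u_1,u_2)u_3$. For this copula, $\Gamma(u)$ is a singleton unless $u_1=u_2$, where its elements differ by multiples of $(1,-1,0)\in\ker\Sigma(u)$. So condition 3 holds.

### The bootstrap

Now let the $U_i$ be i.i.d. Let $G_n^*$ be the empirical d.f. of $n$ draws with replacement from them, and put
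$$\alpha_n^*=\sqrt n(G_n^*-G_n),\qquad \mathbb C_n^*=\sqrt n(\Phi(G_n^*)-C_n).$$
The symbols $P^*$, $E^*$ and $\mathcal L^*$ denote probability, expectation and law given the data.

Let $I_k$ be the set of $u\in I$ with at most $k$ coordinates below $1$, and let $\|f\|_{(k)}=\sup_{I_k}|f|$. Thus $\|\cdot\|_{(k)}$ is the supremum over all $k$-variate margins, and $\|\cdot\|_{(d)}=\|\cdot\|$. For $n\ge2$ and $2\le k\le d$, set
$$T=\|\mathbb C_n\|_{(k)},\qquad T^*=\|\mathbb C_n^*\|_{(k)},\qquad r=n^{-1/4}\log^{3/4}(nd).$$
For $\gamma\in(0,1)$, let $\hat c=\inf\{x:P^*(T^*\le x)\ge1-\gamma\}$. Let $W_1$ be the Wasserstein distance, that is, the supremum of differences of expectations over 1-Lipschitz functions.

**Theorem 4.** *There is a constant $K$, depending only on $k$, such that (a) and (b) hold for every copula.*

*(a) With probability at least $1-4/n$,*
$$W_1(\mathcal L^*(T^*),\mathcal L(T))\le Kr.$$
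*The expectation of the left side is also at most $Kr$.*

*(b) For every $\varepsilon>0$,*
$$P(T\le\hat c+\varepsilon)\ge1-\gamma-\frac{Kr}\varepsilon-\frac4n,\qquad P(T\le\hat c-\varepsilon)\le1-\gamma+\frac{Kr}\varepsilon+\frac4n .$$

*(c) Fix $C$ and take $k=d$. Then $P(T\le\hat c)\to1-\gamma$, provided some bivariate margin of $C$ is neither $\min(s,t)$ nor $\max(s+t-1,0)$.*

*(d) There is $c>0$ such that, for all large $n$, every estimator $\hat\mu$ based on $U_1,\dots,U_n$ satisfies*
$$\sup_C E_C\,W_1(\hat\mu,\mathcal L_C(T))\ge c\,n^{-1/4}.$$

By (b), the band $C_n\pm(\hat c+\sqrt r)/\sqrt n$ on $I_k$ has asymptotic coverage at least $1-\gamma$ uniformly over all copulas. For fixed $k$, this holds even when $d$ grows with $\log d=o(n^{1/3})$. A small inflation of the critical value is a familiar device for obtaining uniformity [1].

The bootstrap is also valid for the whole process.

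**Theorem 5.** *For every copula and $n\ge 2$, the bootstrap sample can be constructed jointly with a copy $\mathbb C_n'$ of $\mathbb C_n$ that is independent of the data, so that*
$$E\|\mathbb C_n^*-\mathbb C_n'\circ G_n^-\|+E\,d_{\rm gr}(\mathbb C_n^*,\mathbb C_n')\le K_d\,n^{-1/(2d+4)}\sqrt{\log n}.$$
*Here $K_d$ depends only on $d$. For fixed $C$, the process $\mathbb C_n$ and any finite number of conditionally independent bootstrap replicates converge jointly in $\mathbb B_q$ to independent copies of $L\alpha$.*

## 3. Proofs of Theorem 1 and Corollary 2

The first lemma is a form of Lebourg's mean value theorem [8]. A similar Fubini argument is used in [4].

**Lemma 6.** *For $x,y\in I$ there are $(v^\pm,p^\pm)\in\Gamma$, with $v^\pm$ on the segment from $x$ to $y$, such that*
$$p^-\cdot(y-x)\le C(y)-C(x)\le p^+\cdot(y-x).$$

*Proof.* For $\eta\in(0,1)$ and $w\in(0,1)^d$, put $v(s)=(1-\eta)(x+s(y-x))+\eta w$. For each $s\in[0,1]$, we have $v(s)\in D$ for almost every $w$. By Fubini's theorem, we can fix $w$ such that $v(s)\in D$ for almost every $s$.

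The function $C\circ v$ is Lipschitz, so it is the integral of its derivative. Hence some $s$ with $v(s)\in D$ satisfies
$$C(v(1))-C(v(0))\le(1-\eta)\nabla C(v(s))\cdot(y-x).$$
Let $\eta\to0$ and use compactness of $\Gamma$. This gives the upper bound. Interchanging $x$ and $y$ gives the lower bound. ∎

**Proposition 7.** *Let $0<t_n\to0$. Let bounded functions $g_n:I\to\mathbb R$ and $b_n:I\to\mathbb R^d$ converge uniformly to continuous $g$ and $b$, with $u+t_nb_n(u)\in I$ for all $u$. Put*
$$f_n(u)=g_n(u)+\frac{C(u+t_nb_n(u))-C(u)}{t_n},\qquad f=g+\dot C\cdot b .$$
*Then $(f_n)$ is uniformly bounded, converges to $f$ at each point of $D$, and hypi-converges to $f$. The hulls $f_\wedge(u)$ and $f_\vee(u)$ are the minimum and maximum of $g(u)+p\cdot b(u)$ over $p\in\Gamma(u)$.*

The case $g_n=0$ contains the hypi-differentiability condition of [4].

*Proof.* Boundedness follows from the Lipschitz property of $C$. Convergence on $D$ follows from differentiability.

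Put $z(u,p)=g(u)+p\cdot b(u)$ and $z^+(u)=\max_{p\in\Gamma(u)}z(u,p)$. Fix $u$. Since $\Gamma$ is compact and $z$ is continuous,
$$(v_n,p_n)\in\Gamma,\ v_n\to u\quad\Longrightarrow\quad\limsup z(v_n,p_n)\le z^+(u).\tag{3}$$
Thus $f_\vee(u)\le z^+(u)$. By the definition of $\Gamma$, there are $w_m\in D$ with $w_m\to u$ and $f(w_m)\to z^+(u)$. Hence $f_\vee(u)=z^+(u)$.

Let $u_n\to u$. Lemma 6 gives $(v_n,p_n)\in\Gamma$ with $|v_n-u_n|=O(t_n)$ and
$$f_n(u_n)\le g_n(u_n)+p_n\cdot b_n(u_n)=z(v_n,p_n)+o(1).$$
By (3), $\limsup f_n(u_n)\le f_\vee(u)$.

For each fixed $m$, we have $f_n(w_m)\to f(w_m)$. If $m(n)\to\infty$ slowly enough, then $w_{m(n)}\to u$ and $f_n(w_{m(n)})\to f_\vee(u)$.

The assertions about $f_\wedge$ follow in the same way from the lower bound in Lemma 6. ∎

We use the extended continuous mapping theorem [16, Theorem 1.11.1] in the following form. Suppose that $Z_n\rightsquigarrow Z$, where $Z_n\in\mathbb D_n$ and $Z$ takes values in a separable set $\mathbb D_0$. Suppose that $\psi$ is continuous on $\mathbb D_0$, and that $\psi_n(h_n)\to\psi(h)$ whenever $\mathbb D_n\ni h_n\to h\in\mathbb D_0$, also along subsequences. Then $\psi_n(Z_n)\rightsquigarrow\psi(Z)$.

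**Proof of Theorem 1.** First let $H_n\in\mathcal H$ be deterministic, and suppose that $h_n=a_n(H_n-C)$ converges uniformly to a continuous $h$. Then $a_nJ(H_n)\le2\|h_n-h\|$.

Put $b_n=a_n(H_n^--\mathrm{id})$. By (1), $H_n^-\to\mathrm{id}$ uniformly, and
$$|b_n(u)+\vec h_n(H_n^-(u))|\le2\|h_n-h\|.$$
Therefore $b_n\to-\vec h$ and $g_n:=h_n\circ H_n^-\to h$ uniformly. We also have the identity
$$a_n(\Phi(H_n)-C)=g_n+a_n\{C(\mathrm{id}+b_n/a_n)-C\}.$$
Proposition 7 and dominated convergence now give
$$a_n(\Phi(H_n)-C)\to Lh\quad\text{in }\mathbb B_q\text{ and pointwise on }D.\tag{4}$$

Since $\|Lh\|\le(d+1)\|h\|$, the map $L$ is continuous from $\mathcal C(I)$ into $\mathbb B_q$. Apply the extended continuous mapping theorem with $\mathbb D_n=a_n(\mathcal H-C)$ and $\mathbb D_0=\mathcal C(I)$. Proposition 7 identifies the hulls. The last two limits follow because the supremum norm and the $L^2$ norm are continuous on $\mathbb B_2$. ∎

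**Proof of Corollary 2.** Take i.i.d. uniform variables $V_{ij}$, independent of the data, and put
$$U_{ij}=(1-V_{ij})F_j(X_{ij}-)+V_{ij}F_j(X_{ij}).$$
The vectors $U_i$ are i.i.d. with d.f. $C=C^F$. Define
$$H_n(u)=E[G_n(u)\mid X_1,\dots,X_n]=\frac1n\sum_i\prod_j\kappa_{F_j}(X_{ij},u_j).$$

By Jensen's inequality, the expected modulus of continuity of $\sqrt n(H_n-C)$ is at most that of $\alpha_n$. The latter process is asymptotically equicontinuous in mean, because orthants form a Donsker class and $C$ is Lipschitz [16, Section 2.3]. The finite-dimensional central limit theorem therefore gives $\sqrt n(H_n-C)\rightsquigarrow\alpha$, with continuous paths. By Theorem 1 and (2), it suffices to show that $\|\Phi(H_n)-C^{F_n}\|\le d/n$ almost surely.

Each function $\kappa_{F_j}(X_{ij},\cdot)$ is either continuous or equal to $1\{U_{ij}\le\cdot\}$. For each $j$, the $U_{ij}$ are almost surely distinct and positive. Hence $H_n\in\mathcal H$ and $J(H_n)\le1/n$.

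Fix $u$, and put $w_j(x)=\kappa_{F_j}(x,H_{nj}^-(u_j))$ and $w_j'(x)=\kappa_{F_{nj}}(x,u_j)$. Both functions take values in $[0,1]$ and have the property
$$x<x',\ w(x')>0\quad\Longrightarrow\quad w(x)=1.$$
The difference of two such functions cannot take both signs. Consequently,
$$|\Phi(H_n)(u)-C^{F_n}(u)|\le\sum_j\frac1n\sum_i|w_j(X_{ij})-w'_j(X_{ij})|=\sum_j|H_{nj}(H_{nj}^-(u_j))-u_j|\le\frac dn .$$
Here we used (1) and the fact that $C^{F_n}$ has uniform margins. ∎

## 4. Proof of Theorem 3

Assume condition 3. The set of triples $(u,p,p')$ is separable and $\alpha$ is continuous. So, almost surely, the identity in condition 3 holds for all triples simultaneously. The two hulls of $L\alpha$ then agree, and $L\alpha$ is continuous. Whenever $Lh$ is continuous, the convergence in (4) is uniform. The extended continuous mapping theorem gives condition 1, which implies condition 2.

Assume condition 2, with subsequential limit $Y$. The functional $\Delta(f)=\|f_\vee-f_\wedge\|$ is continuous on $\ell^\infty(I)$. By (1),
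$$|\Phi(H)(u)-\Phi(H)(v)|\le\sum_j|H_j(H_j^-(u_j))-H_j(H_j^-(v_j))|\le|u-v|_1+dJ(H).$$
It follows that
$$\Delta(Y_n)\le d\,a_nJ(H_n)\le d\,\Delta(a_n(H_n-C))\rightsquigarrow0.$$
Hence $Y$ has continuous paths almost surely.

By the pointwise part of (4), $Y(v)-Y(v')$ has the same law as $L\alpha(v)-L\alpha(v')$ for $v,v'\in D$. Let $(v,\nabla C(v))\to(u,p)$ and $(v',\nabla C(v'))\to(u,p')$. The first difference tends to $0$ almost surely, and the second tends to $(p'-p)\cdot\vec\alpha(u)$. This proves condition 3.

In the i.i.d. case, $\vec\alpha(u)\sim N(0,\Sigma(u))$, which gives the stated reformulation. If $C$ has full support and $u$ is interior, all $2^d$ values of the indicator vector have positive probability. So $\Sigma(u)$ is invertible.

Suppose now that $\Sigma$ is invertible at all interior points. Taking principal submatrices shows that, for every $u\in I$,
$$\ker\Sigma(u)=\{x:x_j=0\text{ whenever }0<u_j<1\}.$$
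Condition 3 thus says that, for $u\in V_j$, all $p\in\Gamma(u)$ have the same $j$th coordinate $c_j(u)$. This clearly follows from (S). Conversely, if it holds, compactness of $\Gamma$ makes $c_j$ continuous on $V_j$. Lemma 6, applied to segments in direction $j$, then gives $\partial_jC=c_j$ on $V_j$. ∎

## 5. A nonlinear Stute representation

In Sections 5 and 6, $K$ and the constants in $O(\cdot)$ depend only on $k$, and $K$ may change from line to line. Put $\Lambda=\log(nd)>1$. If $\Lambda>n$, then $r>\sqrt n$, and Theorem 4(a) is trivial because $T,T^*\in[0,\sqrt n]$. We therefore assume $\Lambda\le n$, so that $\Lambda/\sqrt n\le r$.

Let $\delta=A\sqrt{\Lambda/n}$, where $A=A(k)\ge1$ is chosen below. Put
$$\omega(h)=\sup\{|h(u)-h(v)|:u,v\in I_k,\ |u-v|\le3\delta\}.$$
The grid $\mathcal G_m=I_m\cap\{0,1/n,\dots,1\}^d$ has at most $(nd+1)^m\le e^{2m\Lambda}$ points.

**Lemma 8.** *For suitable $A$ and $K$, the event*
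$$\mathcal E=\bigl\{\|G_n-C\|_{(3k)}\le\delta,\quad\|G_n^*-G_n\|_{(k)}\le\delta,\quad\omega(\alpha_n)+\omega(\alpha_n^*)\le Kr\bigr\}$$
*has probability at least $1-4n^{-2}$.*

*Proof.* Round $u\in I_m$ down and up to $\underline u,\overline u\in\mathcal G_m$. Monotonicity gives
$$\alpha_n(\underline u)-m/\sqrt n\le\alpha_n(u)\le\alpha_n(\overline u)+m/\sqrt n.\tag{5}$$
Given the data, $\alpha_n^*(u)$ depends on $u\in I_k$ only through the set $\{i:U_i\le u\}$. There are at most $(nd+1)^k$ such sets. Hoeffding's inequality, (5) and a union bound show that, for large $A$, each of the first two conditions fails with probability at most $n^{-2}$.

For i.i.d. $\zeta_i$ with $|\zeta_i|\le1$ and $E\zeta_i^2\le\sigma^2$, Bernstein's inequality gives
$$P\Bigl(\Bigl|n^{-1/2}\sum_i(\zeta_i-E\zeta_i)\Bigr|>\sqrt{2\sigma^2x}+x/\sqrt n\Bigr)\le2e^{-x}.\tag{6}$$
Apply this to $\zeta=1\{U\le u\}-1\{U\le v\}$. Two points of $I_k$ differ in at most $2k$ coordinates. So we may take $\sigma^2=10k\delta$ in each of two cases:

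- under $C$, for grid points with $|u-v|\le5\delta$;
- under $G_n$, for $|u-v|\le3\delta$, provided the first condition of $\mathcal E$ holds.

In each case there are at most $e^{4k\Lambda}$ distinct variables. Take $x=(4k+3)\Lambda$, and note that $\sqrt{\delta\Lambda}+\Lambda/\sqrt n=O(r)$. Together with (5), this bounds both moduli by $Kr$, outside two further events of probability at most $n^{-2}$ each. ∎

We now linearize the quantiles but leave $C$ unlinearized. For $h$ with $h(1,\dots,1)=0$, define
$$\Psi h(u)=h(u)+\sqrt n\bigl\{C\bigl(u-\vec h(u)/\sqrt n\bigr)-C(u)\bigr\},\qquad M(h)=\max_{u\in\mathcal G_k}|\Psi h(u)|.$$

**Proposition 9.** *On $\mathcal E$, the following hold.*

1. $\|\mathbb C_n-\Psi\alpha_n\|_{(k)}+\|\mathbb C_n^*-(\Psi\alpha_n^*)\circ G_n^-\|_{(k)}\le Kr$.
2. *For each $v\in I_k$ there is $u\in I_k$ with $|u-v|\le\delta$ and $|\mathbb C_n^*(u)-\Psi\alpha_n^*(v)|\le Kr$.*
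3. $|T-M(\alpha_n)|+|T^*-M(\alpha_n^*)|\le Kr$.

Thus the bootstrap reproduces the same nonlinear functional at a displaced argument, and the supremum is almost unaffected by the displacement.

*Proof.* Fix $u\in I_k$, and put $x=G_n^-(u)$ and $y=(G_n^*)^-(u)$. If $u_j=1$, then $x_j=y_j=1$. So $x,y\in I_k$, and only $k$ coordinates contribute to the errors below.

By (1), $|x-u|\le\delta$ and $|y-u|\le2\delta$. The modulus bounds give $J(G_n)+J(G_n^*)=O(r/\sqrt n)$. Applying (1) again,
$$x+\frac{\vec\alpha_n(x)}{\sqrt n}=u+O\Bigl(\frac r{\sqrt n}\Bigr),\qquad y+\frac{\vec\alpha_n(y)+\vec\alpha_n^*(y)}{\sqrt n}=u+O\Bigl(\frac r{\sqrt n}\Bigr).$$
Using the modulus bounds once more,
$$x=u-\frac{\vec\alpha_n(u)}{\sqrt n}+O\Bigl(\frac r{\sqrt n}\Bigr),\qquad y=x-\frac{\vec\alpha_n^*(x)}{\sqrt n}+O\Bigl(\frac r{\sqrt n}\Bigr).$$
Since $C$ is Lipschitz,
$$\begin{aligned}
\mathbb C_n(u)&=\alpha_n(x)+\sqrt n\{C(x)-C(u)\}=\Psi\alpha_n(u)+O(r),\\
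\mathbb C_n^*(u)&=\alpha_n^*(y)+\alpha_n(y)-\alpha_n(x)+\sqrt n\{C(y)-C(x)\}=\Psi\alpha_n^*(x)+O(r).
\end{aligned}$$
This proves part 1.

For $h\in\{\alpha_n,\alpha_n^*\}$ and $v,v'\in I_k$ with $|v-v'|\le3\delta$, we have
$$|\Psi h(v)-\Psi h(v')|\le Kr+2\sqrt n\,|v-v'|_1.\tag{7}$$
Given $v\in I_k$, put $u=(G_{nj}(v_j))_j$ and $x=G_n^-(u)$. Then $|u-v|\le\delta$, $|x-v|\le2\delta$, and $G_{nj}(x_j)=G_{nj}(v_j)$. Hence
$$\sqrt n\,|x_j-v_j|=|\alpha_{nj}(x_j)-\alpha_{nj}(v_j)|\le Kr.$$
Part 2 follows from part 1 and (7).

Parts 1 and 2 show that $T$ and $T^*$ are within $Kr$ of $\|\Psi\alpha_n\|_{(k)}$ and $\|\Psi\alpha_n^*\|_{(k)}$, respectively. Rounding to the grid and using (7) proves part 3. ∎

## 6. Proof of Theorem 4

### Part (a)

We use Lindeberg's method with a smoothed maximum, as in [6, 7]. Following Deng and Zhang [9], we exploit the fact that the bootstrap nearly matches third moments.

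Let $\mathcal E_0=\{P^*(\mathcal E^c)\le1/n\}$. By Markov's inequality, $P(\mathcal E_0)\ge1-4/n$. Fix data in $\mathcal E_0$. Since $P^*(\mathcal E)>0$, we have $\|G_n-C\|_{(3k)}\le\delta$.

The variables $T$, $T^*$, $M(\alpha_n)$ and $M(\alpha_n^*)$ are bounded by $2\sqrt n$. Proposition 9 therefore gives
$$E|T-M(\alpha_n)|+E^*|T^*-M(\alpha_n^*)|\le Kr.\tag{8}$$
It remains to compare $E\,g(M(\alpha_n))$ with $E^*g(M(\alpha_n^*))$ for 1-Lipschitz $g$.

*Smoothing.* Fix $\lambda>0$. Call a smooth function $f$ *regular* if
$$\sum_{i_1,\dots,i_m}|\partial_{i_1}\cdots\partial_{i_m}f(z)|\le K\lambda^{m-1}\qquad\text{for all }z\text{ and }m=1,\dots,4.\tag{9}$$
If $f$ and $\psi_1,\dots,\psi_N$ are regular, then so is $f(\psi_1,\dots,\psi_N)$, with a constant independent of $N$. Indeed, in the chain rule of order $m$, a partition of the derivatives into $b$ blocks contributes at most $K\lambda^{b-1}\lambda^{m-b}$ to the sum in (9).

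The function $S(y)=\lambda^{-1}\log\sum_{a\le N}e^{\lambda y_a}$ is within $(\log N)/\lambda$ of $\max_ay_a$. Its first derivatives $\pi_a$ form a probability vector, and
$$\partial_b\pi_a=\lambda(1_{a=b}\pi_a-\pi_a\pi_b).$$
By induction, its derivative array of order $m\le4$ is $\lambda^{m-1}$ times a signed sum of boundedly many probability arrays. So $S$ is regular.

Regard $M$ as a function on $\mathbb R^{\mathcal G_k}$, omitting from $\vec h(u)$ the zero entries with $u_j=1$. It is the maximum of the $N=2|\mathcal G_k|$ functions $h\mapsto\pm\Psi h(u)$. Each depends on at most $k+1$ coordinates and is $(k+1)$-Lipschitz for the maximum norm.

Mollify each of these functions in its own coordinates at scale $1/\lambda$. This makes it regular and changes it by at most $K/\lambda$. Mollify $g$ in the same way. Composing the mollified functions with $S$ gives a regular $f$ with
$$\|f-g\circ M\|\le K\Lambda/\lambda.\tag{10}$$

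*Replacement.* Let $\xi_i$ be fresh independent copies of $(1\{U\le u\}-C(u))_{u\in\mathcal G_k}$, where $U\sim C$. Let $\xi_i^*=(1\{U_i^*\le u\}-G_n(u))_{u\in\mathcal G_k}$, where the $U_i^*$ are the bootstrap draws. Given the data, all these vectors are independent and centred, with entries in $[-1,1]$.

A product of at most three orthant indicators indexed by $I_k$ is an orthant indicator indexed by $I_{3k}$. Hence corresponding second and third mixed moments of $\xi_i$ and $\xi_i^*$ differ by at most $K\delta$.

Put $Z_i=n^{-1/2}(\sum_{m<i}\xi_m^*+\sum_{m>i}\xi_m)$. Expand $f(Z_i+\xi_i^*/\sqrt n)$ and $f(Z_i+\xi_i/\sqrt n)$ to third order at $Z_i$. The first-order terms have mean zero. By independence and (9), the two expectations differ by at most
$$K\bigl(\lambda\delta\,n^{-1}+\lambda^2\delta\,n^{-3/2}+\lambda^3n^{-2}\bigr).$$
Summing over $i$ and using (10),
$$|E^*g(M(\alpha_n^*))-E\,g(M(\alpha_n))|\le K\Bigl(\frac\Lambda\lambda+\lambda\delta+\frac{\lambda^2\delta}{\sqrt n}+\frac{\lambda^3}n\Bigr).$$
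With $\lambda=(n\Lambda)^{1/4}$, the four terms are $r$, $Ar$, $A\Lambda/\sqrt n$ and $r$. Together with (8), this proves the bound on $\mathcal E_0$. The bound in expectation follows because the distance never exceeds $\sqrt n$. ∎

### Part (b)

Let $R$ and $R^*$ be the d.f.s of $T$ and, conditionally, of $T^*$. Put $\theta=Kr/\varepsilon$. On the event in (a), testing with piecewise linear functions of Lipschitz constant $1/\varepsilon$ gives
$$\begin{aligned}
R(\hat c+\varepsilon)&\ge R^*(\hat c)-\theta\ge1-\gamma-\theta,\\
R(\hat c-\varepsilon)&\le R^*(\hat c-)+\theta\le1-\gamma+\theta.
\end{aligned}\tag{11}$$
On that event, $T>\hat c+\varepsilon$ implies $R(T-)\ge1-\gamma-\theta$, which has probability at most $\gamma+\theta$. Likewise, $T\le\hat c-\varepsilon$ implies $R(T)\le1-\gamma+\theta$, which has probability at most $1-\gamma+\theta$. Adding the exceptional probability $4/n$ proves both bounds. ∎

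### Part (c)

By Theorem 1, $T\rightsquigarrow T_\infty$. The limit is the norm of a centred Gaussian element of the separable Banach space $\mathcal C(\Gamma)$. Such a norm has a continuous d.f. $R_\infty$ unless it vanishes almost surely [15].

Suppose that $R_\infty$ is continuous. Then $R\to R_\infty$ uniformly, and (11) with $\varepsilon=\sqrt r$ gives $R_\infty(\hat c)\to1-\gamma$ in probability. Also, $R_\infty(T)$ converges to a uniform variable. The conclusion follows from the inclusions
$$\{R_\infty(T)<R_\infty(\hat c)\}\subset\{T\le\hat c\}\subset\{R_\infty(T)\le R_\infty(\hat c)\}.$$

Suppose instead that $T_\infty=0$ almost surely. Let $B$ be any bivariate margin of $C$. Its empirical copula process is a restriction of $\mathbb C_n$, so it tends uniformly to zero in probability.

Let $(s,t)$ be a differentiability point of $B$, with gradient $(p_1,p_2)$. The limiting variance there is that of $ab-p_1a-p_2b$, where $a$ and $b$ are the two marginal indicators. This expression is not constant on $\{0,1\}^2$. So one of the four quadrants at $(s,t)$ has probability zero, which means that
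$$B(s,t)\in\{\min(s,t),\ \max(s+t-1,0)\}.$$
By continuity, this holds throughout $(0,1)^2$. The two functions differ everywhere on this connected set, so $B$ equals one of them. As $B$ was arbitrary, this contradicts the hypothesis. ∎

### Part (d)

Let $n\ge4$ and $w=n^{-1/2}$. Let $C^0(u)=\min_ju_j$, whose mass lies on the diagonal. Obtain the copula $C^1$ by spreading the mass of $C^0$ in the cube $[\frac12,\frac12+w]^d$ uniformly over that cube.

Under $C^0$, we have $C_n(u)=\min_j\lceil nu_j\rceil/n$. Hence $T\le n^{-1/2}$.

Under $C^1$, take $u=(\frac12,\frac12,1,\dots,1)$. Almost surely,
$$\alpha_n(u)=\alpha_{n1}(\tfrac12)=\alpha_{n2}(\tfrac12)=:-N_n,$$
and $N_n\rightsquigarrow N(0,\frac14)$. If $N_n\in[0,1]$, then $\Psi\alpha_n(u)=N_n^2-N_n$. This has absolute value at least $3/16$ when $N_n\in[\frac14,\frac34]$. Proposition 9, applied to the first bivariate margin, gives $\liminf E_{C^1}T>0$. So there is an absolute constant $c_0>0$ such that, for large $n$,
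$$W_1(\mathcal L_{C^0}(T),\mathcal L_{C^1}(T))\ge c_0.$$

Consider the copulas $C_\varphi=\cos^2\!\varphi\;C^0+\sin^2\!\varphi\;C^1$. Divide $[0,\pi/2]$ into $m=\lceil2n^{1/4}\rceil$ equal steps. By the triangle inequality, some adjacent angles $\varphi,\varphi'$ give laws $\mu,\mu'$ of $T$ with $W_1(\mu,\mu')\ge c_0/m$.

The measures $C^0$ and $C^1$ agree outside the small cube and are mutually singular inside it. So the Hellinger affinity of $C_\varphi$ and $C_{\varphi'}$ is
$$1-w+w\cos(\varphi-\varphi')\ge1-\frac1{2n}.$$
Their $n$-fold products $P$ and $P'$ therefore have affinity at least $1/2$. By Cauchy–Schwarz, $\int\min(dP,dP')\ge1/8$. Le Cam's two-point argument now gives
$$E_PW_1(\hat\mu,\mu)+E_{P'}W_1(\hat\mu,\mu')\ge W_1(\mu,\mu')\int\min(dP,dP')\ge\frac{c_0}{8m}.$$
This proves (d). ∎

## 7. Proof of Theorem 5

Take $k=d$, so that constants now depend on $d$. Put $s_n=n^{-1/(2d+4)}\sqrt{\log n}$ and note that $r\le Ks_n$. We may again assume $\Lambda\le n$, since the finitely many remaining $n$ are absorbed into the constant.

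*The coupling.* Partition $(0,1]^d$ into $m^d$ equal cubes, where $m=\lceil n^{1/(d+2)}\rceil$. Let $\tau$ be the total variation distance between the cube probabilities under $G_n$ and under $C$. The binomial variance bound and Cauchy–Schwarz give $E\tau\le\sqrt{m^d/n}$.

Given the data, draw i.i.d. pairs $(U_i^*,U_i')$ as follows. First couple the two cube labels maximally. Then sample within the chosen cubes from $G_n$ and from $C$, respectively. The $U_i^*$ form a bootstrap sample. The $U_i'$ are conditionally i.i.d. with law $C$, so they are independent of the data. Let $\alpha_n'$ and $\mathbb C_n'$ be their empirical process and empirical copula process.

Suppose that $U_i^*$ and $U_i'$ lie in the same cube and $1\{U_i^*\le u\}\ne1\{U_i'\le u\}$. Then some $U_{ij}'$ lies in the same partition interval as $u_j$. Therefore
$$P^*\bigl(1\{U_i^*\le u\}\ne1\{U_i'\le u\}\bigr)\le\tau+d/m .$$
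By (6), a union bound and integration,
$$E^*\max_{\mathcal G_d}|\alpha_n^*-\alpha_n'|\le K\bigl(\sqrt{(\tau+d/m)\log n}+n^{-1/2}\log n\bigr).$$
Take expectations, and pass from the grid to $I$ using Lemma 8. This gives $E\|\alpha_n^*-\alpha_n'\|\le Ks_n$.

The map $\Psi$ is $(d+1)$-Lipschitz for the supremum norm. Proposition 9, applied to the primed sample, thus yields
$$E\|\Psi\alpha_n^*-\mathbb C_n'\|\le Ks_n.$$
On $\mathcal E$, parts 1 and 2 of Proposition 9 and the inequality $\delta\le Ar$ give
$$\|\mathbb C_n^*-(\Psi\alpha_n^*)\circ G_n^-\|+d_{\rm gr}(\mathbb C_n^*,\Psi\alpha_n^*)\le Kr.$$
Off $\mathcal E$, the left side is $O(\sqrt n)$. The triangle inequality proves the stated bound.

*Joint convergence.* Fix $C$. By (2), $d_{\rm hypi}(\mathbb C_n^*,\mathbb C_n')\to0$ in probability. We show that the $L^q$ distance also tends to zero.

The map $G_n^-$ sends Lebesgue measure to the uniform distribution on the points $(U_{i_11},\dots,U_{i_dd})$. Such a point is uniform on $I$ when the indices are distinct. The proportion of tuples with a repeated index is at most $d^2/n$. So, for bounded Borel $g\ge0$,
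$$E\int_I g\circ G_n^-\le\int_I g+d^2\|g\|/n.$$

For deterministic bounded Borel $f$, put $e_n(f)=E\|f\circ G_n^--f\|_{L^q}$. For any continuous $\phi$, the last display gives
$$e_n(f)\le2\|f-\phi\|_{L^q}+(d^2/n)^{1/q}\|f-\phi\|+e_n(\phi),$$
and $e_n(\phi)\to0$. Continuous functions are dense in $L^q$. Hence $e_n(f_n)\to0$ whenever $(f_n)$ is uniformly bounded and converges in $L^q$.

By (4) and the extended continuous mapping theorem, $e_n(\mathbb C_n')\to0$ in probability. Since $\mathbb C_n'$ is independent of $G_n$, the conditional Markov inequality gives $\|\mathbb C_n'\circ G_n^--\mathbb C_n'\|_{L^q}\to0$ in probability. Combined with the coupling bound, this shows that $\rho_q(\mathbb C_n^*,\mathbb C_n')\to0$ in probability.

Finally, carry out the construction conditionally independently for each bootstrap replicate. The primed processes and $\mathbb C_n$ are then independent and identically distributed. Theorem 1 gives their joint limit, which is therefore also the joint limit of $\mathbb C_n$ and the replicates. ∎
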